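\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheo}{Theorem}
\newtheorem{mcoro}{Corollary}[mtheo]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{questions}[theo]{Questions}
\numberwithin{equation}{section}

\DeclareMathOperator{\interior}{int}
\def\bN{\mathbb N}\def\bZ{\mathbb Z}\def\bR{\mathbb R}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\Ws{W^{\rm s}}\def\Wu{W^{\rm u}}

\begin{document}

\title[Hyperbolic or robustly mingled]{Hyperbolic or robustly mingled:\\ an almost sure dichotomy for the unfolding\\ of heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

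\begin{abstract}
We study one-parameter families of partially hyperbolic systems whose central dynamics is one-dimensional and concave. They include the family that D\'iaz, Gelfert, and Rams proposed as a counterpart of the quadratic family, and a $C^2$-open set of families of three-dimensional diffeomorphisms passing through a heterodimensional cycle. For Lebesgue almost every parameter, either the recurrent dynamics consists of two hyperbolic basic sets, or the whole maximal invariant set is one homoclinic class, with a robust heterodimensional cycle and a nonhyperbolic ergodic measure of positive entropy. The first case occurs exactly where the entropy is locally constant. Thus the dichotomy in Palis's density conjecture holds for these families with probability one.

For concave skew-products over an arbitrary subshift of finite type we prove the density statement in every $C^r$ topology. The proofs combine a renormalization at heterodimensional cycles with a priori bounds for the cycles of shortest itinerary.
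\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

Almost every map of the quadratic family is either hyperbolic or stochastic \cite{Lyu}. For diffeomorphisms even a topological dichotomy is difficult. Palis \cite{Pal} conjectured that every $C^r$ diffeomorphism can be $C^r$ approximated by one that is hyperbolic, has a homoclinic tangency, or has a heterodimensional cycle. For $r=1$ this was proved on surfaces in \cite{PS}, a weaker version in all dimensions was proved in \cite{CP}, and a proof of the full statement has just been announced \cite{YY}. These results use perturbations that are small only in the $C^1$ topology, and they give no information on the parameters of a given family. For homoclinic tangencies on surfaces such information is provided by \cite{MY}: in typical unfoldings, hyperbolicity and stable tangencies together have full density at the first bifurcation.

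We address the corresponding problem for heterodimensional cycles. After a cycle between two saddles $P$ and $Q$ is unfolded, their homoclinic classes may coincide for all nearby parameters \cite{Dia}. They may instead be disjoint and hyperbolic for a proportion of the parameters close to one \cite{DR97,DER}. Robustly nonhyperbolic dynamics has been found for parameter sets of positive density \cite{DR01,DR02}, and every cycle of co-index one is approximated by robust cycles, see \cite{BD08} for $r=1$ and \cite{LT} for $r\ge2$. There are also intermediate situations, in which the two classes meet without being equal \cite{DS}. These works exhibit parameters of each kind. To our knowledge, in no family where both hyperbolicity and robust cycles keep reappearing was it known that the remaining parameters have measure zero.

D\'iaz, Gelfert, and Rams \cite{DGR} singled out a natural setting for this problem. They consider step skew-products generated by two concave interval maps $f_0$ and $f_1+t$. As $t$ grows, the dynamics passes from a heterodimensional cycle to full entropy, and they present the family as a partially hyperbolic analogue of the quadratic one. They describe the ergodic measures of each map and list three topological scenarios: transitivity, hyperbolicity, and touching or overlapping classes \cite[Remark 2.5]{DGR}. We show that the third scenario has probability zero along the entire unfolding, and that this remains true after smooth perturbations of the family.

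\subsection{Setting}\label{ss:setting}

Let $\sigma\colon\Sigma\to\Sigma$ be a two-sided topological Markov chain on finitely many symbols, $I=[L,R]$ a compact interval, and $T$ a bounded open interval of parameters. We consider skew-products
\[
 F_t\colon\Sigma\times\bR\to\Sigma\times\bR,\qquad F_t(\xi,x)=(\sigma\xi,f_{\xi,t}(x)),\qquad t\in T,
\]
whose fiber maps are increasing $C^1$ diffeomorphisms of $\bR$. The fiber maps may depend on the whole sequence $\xi$, which is needed to pass to diffeomorphisms. We assume that there are constants $M,K>1$ and $0<\theta<1/K$ such that the following holds for all $\xi$ and $t$.
\begin{itemize}
\item[(C1)] (Partial hyperbolicity) We have $K^{-1}\le f'_{\xi,t}\le K$, and $\log f'_{\xi,t}(x)$ is $M$-Lipschitz in $x$ and in $t$. If $n\ge0$ and $\xi_i=\eta_i$ for $|i|\le n$, then
\[
 |f_{\xi,t}-f_{\eta,t}|+|\log f'_{\xi,t}-\log f'_{\eta,t}|\le M\theta^n .
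\]
\item[(C2)] (Isolation) $f_{\xi,t}(L)\le L-1/M$ and $f_{\xi,t}(R)\le R-1/M$.
\item[(C3)] (Concavity) If $x<y$ belong to $I\cap f_{\xi,t}^{-1}(I)$, then
\[
 \log f'_{\xi,t}(x)-\log f'_{\xi,t}(y)\ge (y-x)/M.
\]
\item[(C4)] (Monotonicity) If $t<s$, then $(s-t)/M\le f_{\xi,s}-f_{\xi,t}\le M(s-t)$.
\end{itemize}
We study $F_t$ on the maximal invariant set
\[
 \Gamma_t=\bigcap_{n\in\bZ}F_t^n(\Sigma\times I).
\]
Its projection $\Sigma_t\subset\Sigma$ is the set of \emph{admissible} sequences. The almost sure results use one more hypothesis.
\begin{itemize}
\item[(T)] (Truncation) $\Sigma$ is a full shift and $0^\bZ\in\Sigma_t$ for all $t$. If $\xi\in\Sigma_t$ and $j\in\bZ$, then replacing by $0$ all $\xi_i$ with $i\ge j$, or all $\xi_i$ with $i\le j$, gives a sequence in $\Sigma_t$.
\end{itemize}
All five conditions hold, in suitable coordinates, for the family of \cite{DGR} and its perturbations (Section \ref{sec:smooth}). Under them there are exactly two fixed points in $\Gamma_t$ over $0^\bZ$,
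\[
 Q_t=(0^\bZ,q_t)\quad\text{and}\quad P_t=(0^\bZ,p_t),\qquad q_t<p_t,
\]
with fiber multipliers $\lambda_t>1$ and $\mu_t<1$, respectively.

\subsection{Summary of results}

Theorem \ref{t:main} is the almost sure dichotomy. Theorem \ref{t:bif} identifies the bifurcation set in terms of cycles and of entropy. Theorem \ref{t:smooth} transfers both results to an open set of families of diffeomorphisms. Theorem \ref{t:dense} gives the open and dense version of the dichotomy without (T). No genericity or arithmetic condition is imposed on the multipliers.

The proof has two parts. First, we attach to each cycle between $P_t$ and $Q_t$ a scale $\omega$ in parameter space. Below that scale the unfolding is close to a member of a compact family of one-dimensional models, however long the cycle is. Every model passes through a saddle-node, and the saddle-node produces a blender. So robust cycles fill a definite proportion of the parameters at all scales below $\omega$.

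Second, if $\Sigma_s\ne\Sigma_t$ for some $s>t$, we take a shortest word that becomes admissible between $t$ and $s$. It does so at a cycle, and concavity forces the parameter of this cycle to lie within distance $O(\omega)$ of $t$. Hence every parameter at which new sequences are about to appear sees intervals of robust cycles of definite relative size, at arbitrarily small scales. The Lebesgue density theorem finishes the proof.

\section{Statement of results}

We follow the terminology of \cite{DGR}. A compact invariant set is \emph{hyperbolic} if it is the union of two compact invariant sets, possibly empty, on which the fibers are uniformly contracted and uniformly expanded, respectively. A \emph{basic set} is a transitive, locally maximal hyperbolic set. The \emph{homoclinic class} $H(P)$ is the closure of $\Ws(P)\cap\Wu(P)$; it is a transitive set. An ergodic measure is \emph{nonhyperbolic} if its fiber Lyapunov exponent is zero.

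A \emph{heterodimensional cycle} consists of two transitive hyperbolic sets of opposite types such that the unstable set of each meets the stable set of the other. A property of $F_t$ is \emph{robust} if it holds, for the continuations of the sets involved, for all skew-products satisfying (C1)--(C3) whose fiber maps are uniformly $C^1$-close to those of $F_t$. Here the constants $M,K,\theta$ are kept fixed, but they may be enlarged at the outset.

\subsection{Structure of the parameter space}

A set $E\subset\bR$ is \emph{porous} if for every $t\in E$ there are $c>0$ and arbitrarily small $\delta>0$ such that $(t-\delta,t+\delta)\setminus E$ contains an interval of length $c\delta$. A measurable porous set has no density points, so it has Lebesgue measure zero.

\begin{mtheo}[Almost sure dichotomy]\label{t:main}
Assume (C1)--(C4) and (T). There are disjoint open sets $\cH,\cM\subset T$ with the following properties.
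\begin{itemize}
\item[a)] For $t\in\cH$, the set $\Sigma_t$ is a mixing subshift of finite type. The classes $H(P_t)$ and $H(Q_t)$ are disjoint basic sets conjugate to it, and their union is the chain recurrent set of $F_t|_{\Gamma_t}$.
\item[b)] For $t\in\cM$, the following holds robustly: $H(P_t)=H(Q_t)$, there is a heterodimensional cycle in $\Gamma_t$, and $\Gamma_t$ carries a nonhyperbolic ergodic measure of positive entropy. For all but countably many $t\in\cM$,
\[
 H(P_t)=H(Q_t)=\Gamma_t .
\]
\item[c)] The set $T\setminus(\cH\cup\cM)$ is the union of two relatively closed porous sets. In particular, it is nowhere dense and has Lebesgue measure zero.
\end{itemize}
\end{mtheo}

The segment between $Q_t$ and $P_t$ always lies in $\Wu(Q_t)\cap\Ws(P_t)$. We call $t$ a \emph{cycle parameter} if also $\Wu(P_t)\cap\Ws(Q_t)\ne\emptyset$.

\begin{mtheo}[The bifurcation set]\label{t:bif}
In the setting of Theorem \ref{t:main}, the following subsets of $T$ coincide:
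\begin{itemize}
\item the complement of $\cH$,
\item the closure of $\cM$,
\item the closure of the set of cycle parameters,
\item the set where $t\mapsto h_{\rm top}(F_t|_{\Gamma_t})$ is not locally constant.
\end{itemize}
Moreover, $\cM$ has positive lower density to the right of every cycle parameter, with a bound that is uniform on compact subsets of $T$.
\end{mtheo}

\subsection{The model family and open sets of diffeomorphisms}\label{ss:smooth}

Let $f_0,f_1$ be increasing $C^2$ diffeomorphisms of $\bR$ with
\[
 f_0(0)=0,\quad f_0(1)=1,\qquad f_0''<0\ \text{ and }\ f_1''\le0\ \text{ on }[0,1].
\]
The \emph{model family} is the step skew-product over $\{0,1\}^\bZ$ with fiber maps $f_{0,t}=f_0$ and $f_{1,t}=f_1+t$, as in \cite[Example 11.2]{DGR}. Its first cycle occurs at $t_{\rm h}=-f_1(1)$, and it reaches entropy $\log 2$ at $t_{\rm c}=\min_{x\in[0,1]}(x-f_1(x))$. Let $T$ be any bounded open interval with $\sup T<t_{\rm c}$; it may contain $t_{\rm h}$. Let $I$ be a sufficiently small compact interval containing $[0,1]$ in its interior.

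Take an affine horseshoe map $\Phi$ defined on two disjoint rectangles $\mathsf R_0,\mathsf R_1\subset\bR^2$, with derivative ${\rm diag}(\nu,\nu^{-1})$ and with its maximal invariant set in their interior. Put
\[
 \cN=(\mathsf R_0\cup\mathsf R_1)\times I,\qquad
 \cF_t(z,x)=(\Phi(z),f_{i,t}(x))\quad\text{for }z\in\mathsf R_i .
\]

\begin{mtheo}[Smooth families]\label{t:smooth}
The conclusions of Theorems \ref{t:main} and \ref{t:bif} hold for the model family. If $\nu$ is small enough, they also hold for every family of diffeomorphisms $(\cG_t)_{t\in\overline T}$ that is sufficiently $C^2$-close to $(\cF_t)_{t\in\overline T}$, as a function of $(z,x,t)$, on a neighborhood of $\cN$. Here $\Gamma_t$ is the maximal invariant set of $\cG_t$ in $\cN$, homoclinic classes are relative to $\cN$, hyperbolicity has its usual meaning, and robustness refers to $C^2$ perturbations of $\cG_t$.
\end{mtheo}

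A diffeomorphism $\cG$ close to $\cF_{t_0}$ belongs to the family $\cG+\cF_t-\cF_{t_0}$. This gives the following consequence.

\begin{mcoro}
Each $\cF_{t_0}$, $t_0\in T$, has a $C^2$ neighborhood in which the $C^r$ Palis conjecture holds for the dynamics in $\cN$, for all $2\le r\le\infty$. That is, every $C^r$ diffeomorphism in it is a $C^r$ limit of diffeomorphisms whose chain recurrent set in $\cN$ is hyperbolic or which have a robust heterodimensional cycle in $\cN$.
\end{mcoro}

\begin{remark}[Both alternatives occur]
By Theorem \ref{t:bif}, the set $\cM$ accumulates on $t_{\rm h}$ whenever $t_{\rm h}\in T$. Now let $f_1(x)=x$ and $t\in(-1,-1/2)$, and choose $f_0$ with $f_0(x+t)>x$ for some $x\in(-t,1)$. For all nearby parameters the admissible sequences are those without the word $11$, so $t\in\cH$. See \cite{DER} for families with infinitely many intervals of hyperbolicity.
\end{remark}

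\subsection{Arbitrary base dynamics}

Without (T) there may be many homoclinic classes and no distinguished fixed points.

\begin{mtheo}[Open and dense dichotomy]\label{t:dense}
Assume (C1)--(C4). For every $t$ in an open and dense subset of $T$, either the chain recurrent set of $F_t|_{\Gamma_t}$ is hyperbolic, or $\Gamma_t$ contains a robust heterodimensional cycle and carries a nonhyperbolic ergodic measure of positive entropy.
\end{mtheo}

Any single skew-product satisfying (C1)--(C3) lies in the family $f_\xi+t$, $|t|$ small. So one of the two alternatives is reached by an arbitrarily small translation, and such a perturbation is small in every $C^r$ topology.

Finally, one of our preliminary lemmas answers two of the questions in \cite[Questions 2.6]{DGR}, which concern individual maps.

\begin{proposition}\label{p:questions}
Consider a step skew-product satisfying hypotheses (H1) and (H2+) of \cite{DGR}. If one of the classes $H(P)$, $H(Q)$ is hyperbolic, then both are hyperbolic and locally maximal in $\Gamma$.
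\end{proposition}

\subsection{Organization of the paper}

Sections \ref{sec:spines} and \ref{sec:blenders} contain the basic tools, and Proposition \ref{p:questions} is proved in Section \ref{ss:spines}. In Section \ref{sec:model} we find blenders in the one-dimensional models, and in Section \ref{sec:renorm} we carry them over to the unfolding of an arbitrary cycle. Section \ref{sec:apriori} contains the a priori bounds and the proofs of Theorems \ref{t:main} and \ref{t:bif}. Theorems \ref{t:smooth} and \ref{t:dense} are proved in Sections \ref{sec:smooth} and \ref{sec:dense}. Section \ref{sec:disc} discusses the hypotheses.

\section{Underlying structures: holonomies, spines, and cycles}\label{sec:spines}

In Sections \ref{sec:spines}, \ref{sec:blenders}, and \ref{sec:renorm} we assume (C1)--(C4) but not (T). The letters $C,c$ denote positive constants that may change from line to line. We write $F_t^i(\xi,x)=(\sigma^i\xi,f^i_{\xi,t}(x))$ for $i\in\bZ$ and call a sequence $x_i=f^i_{\xi,t}(x_0)$ a \emph{$t$-orbit over $\xi$}. When $t$ is fixed we drop it from the notation.

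\begin{remark}[Time reversal]\label{r:reversal}
Reflect the sequences and replace each fiber map $f$ by $x\mapsto-f^{-1}(-x)$. The result is conjugate to $F_t^{-1}$ and satisfies (C1)--(C4) on $[-R,-L]$, with a larger $M$. This operation preserves (T) and exchanges $P$ and $Q$.
\end{remark}

\begin{remark}\label{r:escape}
By (C2), the half-lines $(-\infty,L)$ and $(-\infty,R]$ are forward invariant. So an orbit lies in $I$ as soon as $x_i\le R$ for arbitrarily negative $i$ and $x_i\ge L$ for arbitrarily large $i$. An orbit in $I$ stays at distance at least $1/(MK)$ from $L$ and $R$.
\end{remark}

\subsection{Holonomies}

The next lemma is standard. We include the proof because we need bounds that are independent of the length $\ell$.

\begin{lemma}\label{l:hol}
There is $C_0=C_0(K,\theta)$ such that the following holds with $\varrho_n=C_0M\theta^n$, $n\ge0$.
\begin{itemize}
\item[(1)] Suppose $\xi_i=\eta_i$ for $i\ge-n$. For every orbit $(x_i)$ over $\xi$ there is a unique orbit $(y_i)$ over $\eta$ with $|x_i-y_i|\le\varrho_{n+i}$ for $i\ge0$. Moreover, $|\log(f^i_\xi)'(x_0)-\log(f^i_\eta)'(y_0)|\le C\theta^n$ for $i\ge0$. The \emph{stable holonomy} $x_0\mapsto y_0$ is increasing and depends continuously on $\xi,\eta,x_0$, and the fiber maps.
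\item[(2)] If $\xi_i=\eta_i$ for $i<n$, there is an analogous \emph{unstable holonomy}, with $|x_{-i}-y_{-i}|\le\varrho_{n+i}$ for $i\ge0$.
\item[(3)] If $n\ge1$ and $\xi_i=\eta_i$ for $-n\le i<\ell+n$, then $f_\xi^\ell=h^+\circ f^\ell_\eta\circ h^-$, where $|h^\pm-{\rm id}|+|\log(h^\pm)'|\le C\theta^n$.
\end{itemize}
The factor $M$ in $\varrho_n$ comes only from the bound on $|f_\xi-f_\eta|$ in (C1).
\end{lemma}

\begin{proof}
In the situation of (1), let $h_\ell=(f_\eta^\ell)^{-1}\circ f_\xi^\ell$. By (C1) we have $|h_{\ell+1}-h_\ell|\le K^{\ell+1}M\theta^{n+\ell}$. Hence $h_\ell$ converges uniformly and $|h_\ell-{\rm id}|\le\varrho_n$. The same bound for $\sigma^i\xi$ and $\sigma^i\eta$ gives
\[
 |f^i_\eta(h_\ell(x))-f^i_\xi(x)|\le\varrho_{n+i},\qquad0\le i\le\ell .
\]
By (C1), the logarithms of the derivatives at time $i$ along these two orbits differ by at most $C\theta^{n+i}$. In particular $|\log h_\ell'|\le C\theta^n$. Letting $\ell\to\infty$ gives (1). Uniqueness holds because two orbits over $\eta$ cannot approach each other faster than $K^{-i}$. Item (2) is symmetric.

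For (3), let $\zeta$ agree with $\eta$ for $i<0$ and with $\xi$ for $i\ge0$. Take $h^-=(f^\ell_\zeta)^{-1}\circ f^\ell_\xi$ and $h^+=f_\zeta^\ell\circ(f_\eta^\ell)^{-1}$, and apply the bounds above and their time reversals.
\end{proof}

\subsection{Spines}\label{ss:spines}

For $\xi\in\Sigma_t$, the \emph{spine} $I_t(\xi)=\{x\colon(\xi,x)\in\Gamma_t\}$ is an interval $[a_t(\xi),b_t(\xi)]$, possibly a single point.

\begin{lemma}\label{l:mono}
Let $t<s$.
\begin{itemize}
\item[(1)] If $\xi\in\Sigma_t$, then $I_s(\xi)$ contains the $(s-t)/(MK)$-neighborhood of $I_t(\xi)$.
\item[(2)] There is $\varepsilon>0$ such that for every $\varepsilon$-pseudo-orbit $(\xi^{(i)},x_i)_{i\in\bZ}$ of $F_t$ in $\Gamma_t$, the sequence $(\xi^{(i)}_0)_{i\in\bZ}$ belongs to $\Sigma_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $y_{i+1}\le f_{\sigma^i\eta,s}(y_i)$ for all $i$ and that $y_i\in I$ for $i\ne0$. The $s$-orbit of $y_0$ over $\eta$ lies above $y_i$ for $i>0$ and below $y_i$ for $i<0$. By Remark \ref{r:escape}, $(\eta,y_0)\in\Gamma_s$.

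By (C4), this applies to a $t$-orbit in $I$ whose zeroth term is moved by at most $(s-t)/(MK)$, which proves (1). For small $\varepsilon$ it also applies to $\eta=(\xi_0^{(i)})_i$ and $y_i=x_i$, because $\sigma^i\eta$ is uniformly close to $\xi^{(i)}$. This proves (2).
\end{proof}

Thus $\Gamma_t$ and $\Sigma_t$ increase with $t$. The \emph{threshold} of $\xi$ is
\[
 \tau(\xi)=\inf\{t\in T\colon\xi\in\Sigma_t\}.
\]
If $\tau(\xi)\in T$, then $\xi\in\Sigma_{\tau(\xi)}$ by compactness.

Integrating (C3), we obtain for every fiber map $f$ and all $x<y$ in $I\cap f^{-1}(I)$
\begin{equation}\label{e:concave}
 f'(y)\Big(1+\frac{y-x}{2M}\Big)\le\frac{f(y)-f(x)}{y-x}\le f'(x)\Big(1+\frac{y-x}{2M}\Big)^{-1}.
\end{equation}
The following lemma is a uniform version of the relation between spines and exponents found in \cite{DGR}.

\begin{lemma}\label{l:uniform}
Let $Y\subset\Sigma_t$ be a subshift over which all spines have length at least $r>0$. Then $a$ and $b$ are continuous on $Y$. Their graphs $A$ and $B$ are hyperbolic, of expanding and contracting type, respectively. For the restriction of $F$ to $\Gamma\cap(Y\times I)$, the set $B$ is an attractor and $A$ is its dual repeller. In particular, $A\cup B$ contains the chain recurrent set of this restriction.
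\end{lemma}

\begin{proof}
Let $(a_i)$ and $(b_i)$ be the orbits of the endpoints of a spine. Multiplying \eqref{e:concave} along them gives
\[
 (f_\xi^n)'(a_0)\ge\frac r{|I|}\Big(1+\frac r{2M}\Big)^n,\qquad
 (f_\xi^n)'(b_0)\le\frac{|I|}r\Big(1+\frac r{2M}\Big)^{-n}.
\]
These bounds pass to the closures $\overline A$ and $\overline B$, which are therefore disjoint.

Let $a_0<x_0<b_0$. By concavity, $(x_i-a_i)/(b_i-a_i)$ is nondecreasing in $i$, so $x_i-a_i\ge r(x_0-a_0)/|I|$ for $i\ge0$. Applying \eqref{e:concave} to $a_i$ and $x_i$, we get $(f^n_\xi)'(x_0)\to0$, and hence $b_n-x_n\to0$. The rate depends only on a lower bound for $x_0-a_0$. Symmetrically, $(f_\xi^{-n})'(x_0)\to0$ and $x_{-n}-a_{-n}\to0$. So $(\xi,x_0)\notin\overline A\cup\overline B$. Therefore $A$ and $B$ are closed, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:questions}]
In \cite{DGR} the fiber interval is $[0,1]$. The admissible sequences split into a subshift $\Sigma^{\rm cod}$ and the itineraries of the orbits going from $P$ to $Q$. By \cite[Proposition 5.7]{DGR}, the graphs $A$ and $B$ of $a$ and $b$ over $\Sigma^{\rm cod}$ lie in $H(Q)$ and $H(P)$, respectively.

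Suppose that $H(P)$ is hyperbolic; the other case is symmetric. Then $Q\notin H(P)$. Since every point $(\xi,0)\in\Gamma$ converges to $Q$, there is $\varepsilon>0$ such that $x\ge\varepsilon$ for all $(\xi,x)\in H(P)$. By uniform contraction, there is $r>0$ such that for these points the forward orbit of $x-r$ stays $\varepsilon$-close to that of $x$. Hence $[x-r,x]$ lies in the spine of $\xi$.

So the spines over $\Sigma^{\rm cod}$ have length at least $r$. Lemma \ref{l:uniform} applies, since its proof uses concavity only on spines. The homoclinic points of $Q$ lie in $A$ and those of $P$ lie in $B$. Thus $H(Q)=A$ and $H(P)=B$ are hyperbolic. Every other orbit of $\Gamma$ accumulates on both sets, which gives local maximality.
\end{proof}

\subsection{Cycles}\label{ss:cycles}

Suppose that $0^\bZ\in\Sigma$, and let $T^0=\{t\in T\colon t>\tau(0^\bZ)\}$. Under (T) we have $T^0=T$. For $t\in T^0$, Lemma \ref{l:mono} shows that the spine $[q_t,p_t]$ of $0^\bZ$ is nondegenerate. By Lemma \ref{l:uniform}, its endpoints are the only fixed points of $f_{0^\bZ,t}$ in $I$, and their multipliers satisfy $\lambda_t>1>\mu_t$. We define $Q_t$ and $P_t$ as in Section \ref{ss:setting}.

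Call $\xi$ \emph{finite} if only finitely many $\xi_i$ are nonzero. By Lemma \ref{l:hol}, every forward orbit over a finite $\xi$ is asymptotic to an orbit of $f_{0^\bZ,t}$. So there is exactly one number $a_t(\xi)$ with $(\xi,a_t(\xi))\in\Ws(Q_t)$, and the forward orbit of $x$ stays in $[L,\infty)$ if and only if $x\ge a_t(\xi)$. Likewise, there is exactly one $b_t(\xi)$ with $(\xi,b_t(\xi))\in\Wu(P_t)$, and
\begin{equation}\label{e:b}
 f^{-i}_{\xi,t}(x)\le R\ \text{ for all }i\ge0\quad\Longleftrightarrow\quad x\le b_t(\xi).
\end{equation}
Both numbers depend continuously on $t$. The sequence $\xi$ is admissible if and only if $a_t(\xi)\le b_t(\xi)$, and then the notation agrees with that for spines. The interior of the spine lies in $\Wu(Q_t)\cap\Ws(P_t)$. Consequently,
\begin{equation}\label{e:circ}
 H(P_t)\cup H(Q_t)\subset\Gamma_t^\circ,\quad\text{where}\quad\Gamma^\circ_t=\overline{\Wu(Q_t)\cap\Ws(P_t)}\subset\Gamma_t .
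\end{equation}

By continuity and Lemma \ref{l:mono}, we have $a_t(\xi)=b_t(\xi)$ exactly when $t=\tau(\xi)$. Hence the cycle parameters in $T^0$ are the thresholds of finite sequences.

Let $\xi$ be finite with $\tau=\tau(\xi)\in T^0$. Shift it so that its first and last nonzero symbols are $\xi_0$ and $\xi_{\ell-1}$, and call $\ell$ its \emph{length}. Let $(z_i)$ be the $\tau$-orbit over $\xi$ that goes from $P_\tau$ to $Q_\tau$. Put
\begin{equation}\label{e:omega}
 D_i=(f^i_{\xi,\tau})'(z_0),\qquad
 \omega(\xi)=\Big(\sum_{i=0}^\ell D_i\Big)^{-1}\Big(\sum_{i=0}^\ell D_i^{-1}\Big)^{-1}.
\end{equation}
We call $\omega(\xi)$ the \emph{scale} of the cycle. For $i\ge0$, Lemma \ref{l:hol} gives
\begin{equation}\label{e:tails}
 |z_{-i}-p_\tau|+|z_{\ell+i}-q_\tau|\le C\theta^i,\qquad
 C^{-1}\le\frac{D_{-i}}{\mu_\tau^{-i}D_0},\ \frac{D_{\ell+i}}{\lambda_\tau^iD_\ell}\le C .
\end{equation}

\section{Underlying structures: blenders}\label{sec:blenders}

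We use a symbolic form of the blenders of \cite{BD96}, based on a covering property as in \cite{BKR}. Fix $t\in T^0$ and an integer $N\ge1$.

Let $Z$ be the set of sequences with $\zeta_i=0$ for $-N\le i<N$. For $\eta\in Z$, the \emph{disc} through $(\eta,x)$ consists of its images under the stable holonomies to all $\zeta$ with $\zeta_i=\eta_i$ for $i\ge-N$. The fiber coordinates of its points lie in
\[
 J(x)=[x-\varrho_N,x+\varrho_N].
\]
A \emph{block} is a word $w$ of $\Sigma$ that begins and ends with $0^N$. We write $[w]$ for the cylinder $[0^N.w0^N]$. Given a disc $\Delta$ and a block $w$, there is exactly one disc $w^{-1}\Delta$ over $[w]$ that $F^{|w|}$ maps into $\Delta$.

\begin{definition}\label{d:blender}
The map $F$ has a \emph{contracting blender} if there are $N$, an open interval $U$, a compact interval $V$ with $\overline U\subset\interior V$ and $V\subset(q,p)$, and blocks $w_1,\dots,w_r$ such that:
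\begin{itemize}
\item[(B1)] For all $j$ and $\zeta\in[w_j]$, the map $f_\zeta^{|w_j|}$ sends $V$ into $\interior V$ and has derivative less than $1/2$ on $V$.
\item[(B2)] For every $x\in\overline U$ there is $j$ such that $J(x)\subset f_\zeta^{|w_j|}(U)$ for all $\zeta\in[w_j]$.
\item[(B3)] There are finite $\zeta',\zeta''\in Z$ with $J(a(\zeta'))\subset U$ and $J(b(\zeta''))\subset U$.
\end{itemize}
An \emph{expanding blender} is a contracting blender of the time reversal. We denote by $\cB^-$ and $\cB^+$ the sets of parameters with a contracting and an expanding blender, respectively.
\end{definition}

By compactness and the continuity of holonomies, having a blender is a robust property. In particular, $\cB^-$ and $\cB^+$ are open.

By (B1), over each bi-infinite concatenation of the $w_j$ there is exactly one orbit that lies in $V$ at all the junctions. These orbits form a transitive hyperbolic set $\Lambda\subset\Gamma$ of contracting type.

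\begin{proposition}\label{p:blender}
If $F$ has a contracting blender, then:
\begin{itemize}
\item[(1)] $\Lambda$ and $Q$ form a heterodimensional cycle,
\item[(2)] $H(P)=\Gamma^\circ$,
\item[(3)] $\Gamma$ carries a nonhyperbolic ergodic measure of positive entropy.
\end{itemize}
\end{proposition}

\begin{proof}
Call a disc \emph{good} if it lies in $\Sigma\times U$. By (B2), for every good disc $\Delta$ some $w_j^{-1}\Delta$ is good. Iterating, we get good discs $\Delta_k=(w_{j_k}\cdots w_{j_1})^{-1}\Delta$. Their images in $\Delta$ are nested and shrink to a point $X(\Delta)$. The backward orbit of this point lies in $U$ at all junctions, so $X(\Delta)\in\Wu(\Lambda)$ by (B1).

The disc through $(\zeta',a(\zeta'))$ is good and lies in $\Ws(Q)$. Hence $\Wu(\Lambda)$ meets $\Ws(Q)$. For $x\in U$ we have $J(x)\subset V\subset(q,p)$, so the point $(0^{-\bN}.w_1w_1\ldots,x)$ lies in $\Wu(Q)\cap\Ws(\Lambda)$. This proves (1).

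To prove (2), we first observe that
\begin{equation}\label{e:limit}
 X(\Delta)\text{ is a limit of points of $\Wu(P)$ with the same future as $\Delta$.}
\end{equation}
Indeed, consider the sequence with the past of $\zeta''$ and the future of $\Delta_k$. By (B3) and the unstable holonomy, its fiber contains a point of $\Wu(P)$ in $U$. It also contains a point of $\Delta_k$. After the $k$ blocks, these two points are $2^{-k}|V|$-close.

Write the future of $\zeta'$ as $w_00^\bN$, where $w_0$ is a block. The preimage under $w_0$ of the disc through $Q$ is the disc through $(\zeta',a(\zeta'))$. By (B3) and the continuity of holonomies,
\begin{equation}\label{e:exit}
 w_0^{-1}\Delta\text{ is good for every disc $\Delta$ passing close enough to $Q$.}
\end{equation}
Now let $X\in\Wu(Q)\cap\Ws(P)$, and let $\Delta$ be the disc through $F^{-n}(X)$, with $n$ large. By \eqref{e:limit} and \eqref{e:exit}, the set $F^n(\Delta)$ contains a limit of points of $\Wu(P)$ with the same future as $X$. Its diameter tends to zero with $n$, so $X$ itself is such a limit. The basin of $p$ is open, so all points near $X$ with the same future lie in $\Ws(P)$. Hence $X\in H(P)$. Together with \eqref{e:circ}, this proves (2).

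For (3) we use the flip-flop argument of \cite{BBD}. In a good disc, the point with past $0^{-\bN}$ converges to $Q$ under backward iteration, uniformly over all good discs. So for a fixed large $n$, each of the blocks $w_00^n$ and $w_00^{n+1}$ pulls every good disc back to a good disc, and the fiber derivative along the block exceeds $2$ on the new disc. Note that $w_0$ contains a nonzero symbol, since $q\notin U$.

Start from the good disc in $\Ws(Q)$ and pull it back repeatedly, as follows. Let $S_k$ be the maximum, over the $k$th disc, of the logarithm of the fiber derivative along the $k$ blocks used so far. If $S_k>0$, use a block given by (B2). If $S_k\le0$, use either $w_00^n$ or $w_00^{n+1}$, at will.

Each sequence of choices determines a point of the initial disc, and this point lies in $\Gamma$ by Remark \ref{r:escape}. By Lemma \ref{l:hol}(1), the corresponding sums along its backward orbit differ from $S_k$ by a bounded amount. Their increments are bounded, less than $-\log2$ when $S_k>0$, and greater than $\log2$ otherwise. Hence the sums are uniformly bounded, and free choices occur with bounded gaps. Different choices give different pasts, because they put the next nonzero symbol at different places.

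The closure of the union of these backward orbits is therefore a compact $F^{-1}$-invariant set of positive entropy on which the Birkhoff sums of $\log f'_\xi$ are bounded. The variational principle gives (3).
\end{proof}

\section{Concave one-dimensional maps: the limit model}\label{sec:model}

Let $\lambda>1$. Let $\Psi$ be a decreasing $C^1$ diffeomorphism of $(0,\infty)$ such that $\log|\Psi'|$ is locally Lipschitz and strictly decreasing. Consider the concave increasing maps
\[
 g_\beta(u)=\beta-\Psi(u),\qquad\text{and let}\qquad\beta_0=\min_{u>0}\,(u+\Psi(u)).
\]
A \emph{composition} is a finite composition of $g_\beta$ and $u\mapsto\lambda u$, where both maps are applied to positive numbers only.

\begin{lemma}\label{l:model}
There are an open interval $U$ and a compact interval $V\subset(0,\infty)$, with $\overline U\subset\interior V$, such that for every $\varepsilon>0$ some $\beta\in(0,\beta_0)$ has the following properties.
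\begin{itemize}
\item[(1)] There are compositions $W_1,\dots,W_r$ with $W_j(V)\subset\interior V$, $W_j'<\varepsilon$ on $V$, and $\overline U\subset\bigcup_jW_j(U)$.
\item[(2)] Some iterate of $g_\beta$ maps a point of $U$ to $0$.
\item[(3)] Some composition maps $\beta$ into $U$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $g=g_{\beta_0}$ has a unique fixed point $u_*$. It is parabolic, and $g(u)<u$ for $u\ne u_*$. Let $u_0=\lambda u_*$. Choose $U\supset[g(u_0),u_0]$ and $V\subset(u_*,\infty)$ with $\overline U\subset\interior V$. We may assume that $\varepsilon|V|$ is less than the distance from $U$ to $\partial V$.

\smallskip\noindent\textbf{1. Sending $u_*$ to $0$ with bounded distortion.}
For $\beta<\beta_0$, the $g_\beta$-orbit of $u_0$ leaves $(0,\infty)$ after finitely many steps. This number of steps tends to infinity as $\beta\to\beta_0$, and it is locally constant unless the orbit hits $0$. So there are values of $\beta$ arbitrarily close to $\beta_0$ for which $g_\beta^k(u_0)=0$ for some $k=k(\beta)$. We consider only these values. They satisfy (2).

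Fix $\alpha>0$ with $g(u_0+\lambda\alpha)<u_0$. The intervals $g_\beta^i([u_0,u_0+\lambda\alpha])$, $0\le i<k$, are pairwise disjoint. They lie in $[\Psi^{-1}(\beta_0),u_0+\lambda\alpha]$, where $\log g_\beta'$ is Lipschitz. Hence the map $u\mapsto g_\beta^k(\lambda u)$ has bounded distortion on $[u_*,u_*+\alpha]$, uniformly in $\beta$. Its derivative is also uniformly bounded, because its image is.

Multiplying by a power of $\lambda$, we find a constant $C_1$, independent of $\beta$, with the following property. For each $\gamma\ge C_1$ there is a composition $E$ with
\begin{equation}\label{e:E}
 E(u_*)=0\qquad\text{and}\qquad\gamma\le E'\le C_1\gamma\ \text{ on }[u_*,u_*+\alpha].
\end{equation}

\smallskip\noindent\textbf{2. Magnifying the fundamental domains near $u_*$.}
Let $r_n=g^n(u_0)-u_*$, which decreases to $0$, and let $v=\min V$. By concavity and $g'(u_*)=1$,
\[
 \max_V\,(g^n)'\le\frac{g^n(v)-g^{n+1}(v)}{v-g(v)}=o(r_n).
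\]
So we can choose $n_0$ such that $\gamma=2\max V/r_{n_0}$ is at least $C_1$ and
\[
 g^n(V)\subset(u_*,u_*+\alpha),\qquad C_1\gamma\max_V\,(g^n)'<\varepsilon\qquad\text{for all }n\ge n_0 .
\]
Then choose $n_1>n_0$ with $C_1\gamma r_{n_1}<\min V$.

Take $\beta$ close to $\beta_0$, take $E$ as in \eqref{e:E}, and let $W_n=E\circ g_\beta^n$ for $n_0\le n\le n_1$. Only finitely many strict inequalities are involved, so they persist when $g$ is replaced by $g_\beta$. Thus each $W_n$ is defined on $V$ and satisfies $W_n'<\varepsilon$ there, and
\[
 W_{n_0}(u_0)>\max V,\qquad W_{n_1}(u_0)<\min V,\qquad[g_\beta(u_0),u_0]\subset U .
\]
Since $W_n(U)\supset[W_{n+1}(u_0),W_n(u_0)]$ for $n_0\le n<n_1$, the intervals $W_n(U)$ cover $V$. We keep those $W_n$ for which $W_n(U)$ meets $\overline U$. They map $V$ into $\interior V$, which gives (1).

Finally, $\lambda^i\beta>u_0$ for some $i$, and the $g_\beta$-orbit of $\lambda^i\beta$ enters $[g_\beta(u_0),u_0]$. This gives (3).
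\end{proof}

\section{Renormalization at a cycle}\label{sec:renorm}

The description of the unfolding of one given cycle by a limiting one-dimensional system goes back to \cite{Dia,DR02}. What we need is that the convergence is uniform over all cycles, once the parameter is measured in units of $\omega$.

\begin{proposition}\label{p:window}
For every compact set $T_0\subset T^0$ there is $c_0>0$ with the following property. If $\xi$ is finite, $\tau=\tau(\xi)\in T_0$, and $0<\delta\le c_0\,\omega(\xi)$, then $\cB^-\cap(\tau,\tau+\delta)$ contains an interval of length $c_0\delta$.
\end{proposition}

\begin{proof}
Suppose not. Then for every large $j$ there are a finite sequence $\xi$ with threshold $\tau\in T_0$ and a number $0<\delta\le\omega(\xi)/j$ such that $\cB^-\cap(\tau,\tau+\delta)$ contains no interval of length $\delta/j$. These objects and the associated $\ell,z_i,D_i$ depend on $j$, which we do not indicate. Passing to a subsequence, we assume that $\tau\to\tau_\infty$. Let $f,q,p,\lambda,\mu$ be the fiber map over $0^\bZ$ at $\tau_\infty$, its fixed points, and their multipliers.

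\smallskip\noindent\textbf{1. Linearizing coordinates.}
Since $\log f'$ is Lipschitz, the limits
\begin{equation}\label{e:koenigs}
 \varphi(u)=\lim_{k\to\infty}f^k(q+\lambda^{-k}u),\qquad
 \psi(x)=\lim_{k\to\infty}\mu^{-k}(p-f^k(x))
\end{equation}
exist in the $C^1$ topology on compact subsets of $\bR$ and of $(q,R)$, respectively. The map $\varphi\colon(0,\infty)\to(q,p)$ is an increasing diffeomorphism that conjugates $u\mapsto\lambda u$ to $f$. The map $\psi\colon(q,p)\to(0,\infty)$ is a decreasing diffeomorphism, and $\psi(p)=0$. We have
\[
 \log\varphi'(u)=\sum_{i\ge1}\log\frac{f'(\varphi(\lambda^{-i}u))}\lambda,\qquad
 \log|\psi'(x)|=\sum_{i\ge0}\log\frac{f'(f^i(x))}\mu .
\]
These functions are locally Lipschitz and, by (C3), strictly decreasing on $(0,\infty)$ and $(q,p)$. So for every $D>0$ the function $\Psi=D\,\psi\circ\varphi$ is as in Section \ref{sec:model}. If $D\le K$, then its saddle-node parameter satisfies
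\[
 \beta_0\le\bar\beta=\min_{u>0}\,(u+K\psi(\varphi(u))).
\]

\smallskip\noindent\textbf{2. Rescaling the parameter.}
Let $S=\sum_{i\in\bZ}D_i^{-1}$. By \eqref{e:tails} we have $S\le C\sum_{i=0}^\ell D_i^{-1}$, and hence
\begin{equation}\label{e:small}
 \delta S\sum_{i=0}^\ell D_i\le C/j .
\end{equation}
Let $\kappa=2M\bar\beta$. Let $m,n\ge0$ be the least integers with $\delta SD_{-m}\ge\kappa$ and $\delta SD_{\ell+n}\ge\kappa$. By \eqref{e:small}, $m,n\to\infty$, and for large $j$
\begin{equation}\label{e:mn}
 \kappa\le\delta SD_{-m}\le K\kappa,\qquad\kappa\le\delta SD_{\ell+n}\le K\kappa .
\end{equation}
Passing to a subsequence, we assume that $D_{\ell+n}/D_{-m}\to D\in[K^{-1},K]$. Apply Lemma \ref{l:model} to $\Psi=D\,\psi\circ\varphi$, with $\varepsilon<\min_V\varphi'/(2\max_V\varphi')$. This gives a number $\beta\in(0,\bar\beta)$.

For $s\in[\tau,\tau+\delta]$ put
\[
 r_i(s)=f_{\sigma^i\xi,s}(z_i)-z_{i+1}\in[0,M\delta],\qquad
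 \beta_j(s)=\sum_{i=-m}^{\ell+n-1}\frac{D_{\ell+n}}{D_{i+1}}\,r_i(s).
\]
By \eqref{e:tails}, $\sum_{i=-m}^{\ell+n-1}D_{i+1}^{-1}\ge S/2$ for large $j$. So by (C4) and \eqref{e:mn}, the difference quotients of $\beta_j$ lie between $\bar\beta/\delta$ and $MK\kappa/\delta$. As $\beta_j(\tau)=0$, the function $\beta_j$ takes the value $\beta$ in $(\tau,\tau+\delta)$. By our assumption, within distance $\delta/j$ of that point there is a parameter $s_j\in(\tau,\tau+\delta)$ outside $\cB^-$. It satisfies $\beta_j(s_j)\to\beta$.

\smallskip\noindent\textbf{3. Convergence of the return map.}

\begin{claim}\label{c:conv}
The maps $G_j=f^{m+\ell+n}_{\sigma^{-m}\xi,s_j}$ converge to $G(x)=\varphi(\beta-D\psi(x))$ in the $C^1$ topology on compact subsets of $(q,R)$.
\end{claim}

\begin{proof}
Fix a compact set of points $x$ and a large integer $k$. Below, $o(1)$ refers to $j\to\infty$ with $k$ fixed, and the constants do not depend on $j$ or $k$. Let $(x_i)$ be the $s_j$-orbit over $\xi$ with $x_{-m}=x$. Put
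\[
 d_i=x_i-z_i,\qquad i_0=-m+k,\qquad i_1=\ell+n-k .
\]
The first $k$ and the last $k$ factors of $G_j$ converge to $f$ in the $C^1$ topology. With \eqref{e:tails} this gives
\begin{equation}\label{e:ends}
 d_{i_0}=f^k(x)-p+o(1),\qquad\frac{D_{i_0}}{D_{-m}}=\mu^k+o(1),\qquad\frac{D_{i_1}}{D_{\ell+n}}=\lambda^{-k}+o(1).
\end{equation}
Since $|f^k(x)-p|\le C\mu^k$, \eqref{e:mn} yields $|d_{i_0}|\le C\delta SD_{i_0}$ for large $j$. By the mean value theorem and (C1),
\begin{equation}\label{e:rec}
 \frac{d_{i+1}}{D_{i+1}}=e^{\varepsilon_i}\frac{d_i}{D_i}+\frac{r_i(s_j)}{D_{i+1}},\qquad|\varepsilon_i|\le M(|d_i|+\delta).
\end{equation}

Let $E_i=M\sum_{i_0\le l<i}(|d_l|+\delta)$ for $i_0\le i\le i_1$. As long as $E_i\le1$, summing \eqref{e:rec} gives $|d_i|\le C\delta SD_i$. Since $SD_i\ge1$, it then follows that
\[
 E_{i+1}\le C\delta S\sum_{l=i_0}^{i_1}D_l
 \le C\delta S\Big(D_{i_0}+D_{i_1}+\sum_{l=0}^\ell D_l\Big)
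 \le C(\mu^k+\lambda^{-k})+o(1).
\]
Here we used \eqref{e:tails} and then \eqref{e:small}--\eqref{e:ends}. For large $k$ and $j$ the right-hand side is less than $1$. By induction, $E_{i_1}\le\epsilon_k$ for large $j$, where $\epsilon_k=C(\mu^k+\lambda^{-k})$.

Now sum \eqref{e:rec} over $i_0\le i<i_1$. The $r_i$ are nonnegative, and the $2k$ terms of $\beta_j(s_j)$ outside this range are $o(1)$. Hence
\[
 \lambda^kd_{i_1}=\beta-D\mu^{-k}(p-f^k(x))+O(\epsilon_k)+o(1).
\]
The number $E_{i_1}$ also bounds the logarithm of the ratio between $\partial x_{i_1}/\partial x_{i_0}$ and $D_{i_1}/D_{i_0}$. Therefore
\[
 \lambda^k\,\partial d_{i_1}/\partial x=D\mu^{-k}(f^k)'(x)+O(\epsilon_k)+o(1).
\]
Finally, $G_j(x)=f^k(q+d_{i_1})+o(1)$ in the $C^1$ topology. Let $j\to\infty$, then $k\to\infty$, and use \eqref{e:koenigs}.
\end{proof}

\noindent\textbf{4. The blender.}
On $(q,p)$ we have $G=\varphi\circ g_\beta\circ\varphi^{-1}$. Let $N=\min\{m,n\}$. To a composition $W$ that involves $g_\beta$ we associate a word $w$. Reading the factors in the order in which they are applied, we write $0$ for $u\mapsto\lambda u$ and $\xi_{-m}\ldots\xi_{\ell+n-1}$ for $g_\beta$.

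The word $w$ is a block. In any $\zeta\in[w]$, each of the subwords just written has $N$ zeros on both sides. So Lemma \ref{l:hol}(3) and Claim \ref{c:conv} show that
\[
 f^{|w|}_{\zeta,s_j}\to\varphi\circ W\circ\varphi^{-1}
\]
in the $C^1$ topology on compact subsets of the domain, uniformly in $\zeta\in[w]$. Also $\varrho_N\to0$. Hence, for large $j$, item (1) of Lemma \ref{l:model} gives (B1) and (B2) for the intervals $\varphi(U)$ and $\varphi(V)$.

Let $w'$ be the block of the iterate in item (2), and let $\zeta'=0^{-\bN}.w'0^\bN$. The map $f^{|w'|}_{\zeta',s_j}$ sends $a_{s_j}(\zeta')$ to a point within $\varrho_N$ of $q_{s_j}$. Its limit is strictly increasing and takes the value $q$ at a point of $\varphi(U)$. So $a_{s_j}(\zeta')$ converges to that point.

Let $w''$ be the block of $g_\beta$ followed by the composition in item (3), and let $\zeta''=0^{-\bN}w''.0^\bN$. Then $b_{s_j}(\zeta'')$ is the image along $w''$ of a point within $\varrho_N$ of $p_{s_j}$. Since $G(p)=\varphi(\beta)$, it also converges to a point of $\varphi(U)$.

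This gives (B3). So $s_j\in\cB^-$ for large $j$, a contradiction.
\end{proof}

\section{A priori bounds -- Proofs of Theorems \ref{t:main} and \ref{t:bif}}\label{sec:apriori}

In this section we assume (C1)--(C4) and (T). Note that the finite sequences are dense in each $\Sigma_t$.

\subsection{Shortest cycles}

The next estimate is a nonlinear analogue of Lyapunov's inequality for Sturm--Liouville problems. It is essential that its constant does not depend on the length of the cycle.

\begin{proposition}[A priori bounds]\label{p:apriori}
There is $C>0$ with the following property. If $t<s$ and $\Sigma_t\ne\Sigma_s$, then there is a finite sequence $\xi$ with
\[
 t<\tau(\xi)\le s\qquad\text{and}\qquad\tau(\xi)-t\le C\,\omega(\xi).
\]
\end{proposition}

\begin{proof}
As $\Sigma_t$ is closed, $\Sigma_s\setminus\Sigma_t$ contains finite sequences. Let $\xi$ be one of minimal length $\ell$. Then $\tau=\tau(\xi)\in(t,s]$. Put $\delta=\tau-t$ and use the notation of \eqref{e:omega}.

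Replace the last nonzero symbol of $\xi$ by $0$. The new sequence lies in $\Sigma_s$ by (T), and hence in $\Sigma_t$ by minimality. Take a $t$-orbit in $I$ over it and carry it to $\xi$ by the unstable holonomy. By Lemma \ref{l:hol}(2) and Remark \ref{r:escape}, we obtain a $t$-orbit $(v_i)$ over $\xi$ with
\[
 v_i\in I\qquad\text{for all }i\le\ell-N_0,
\]
where $N_0$ depends only on $M,K,\theta$. By (C4), the backward $\tau$-orbit of such a point $v_i$ lies below its backward $t$-orbit. So \eqref{e:b} gives $v_i\le z_i$.

Let $d_i=z_i-v_i$ and $y_i=d_i/D_i$. For $i<\ell-N_0$ we have $v_{i+1}\le f_{\sigma^i\xi,\tau}(v_i)\le z_{i+1}$, so \eqref{e:concave} applies to $v_i$ and $z_i$ at the parameter $\tau$. Together with (C4) it gives
\begin{equation}\label{e:riccati}
 y_{i+1}\ge\Big(1+\frac{d_i}{2M}\Big)y_i+\frac\delta{MD_{i+1}} .
\end{equation}
We use the two terms separately. For $k\le\ell-N_0$, the second one gives
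\[
 y_k\ge\frac\delta M\sum_{i\le k}D_i^{-1}>0 .
\]
Since $d_i\le|I|$, the first one gives
\[
 \frac1{y_i}-\frac1{y_{i+1}}\ge\frac1{y_i}\cdot\frac{d_i}{2M+d_i}\ge cD_i .
\]
Also $1/y_{\ell-N_0}\ge D_{\ell-N_0}/|I|$. Summing, we get $1/y_k\ge c\sum_{i=k}^{\ell-N_0}D_i$. Therefore
\[
 \delta\sum_{i\le k}D_i^{-1}\sum_{i=k}^{\ell-N_0}D_i\le C\qquad\text{for all }k\le\ell-N_0 .
\]
Shifting an index by $N_0$ changes $D_i$ by a factor of at most $K^{N_0}$. This gives the first of the two inequalities
\begin{equation}\label{e:two}
 \delta\sum_{i=0}^kD_i^{-1}\sum_{i=k}^\ell D_i\le C,\qquad
 \delta\sum_{i=k}^\ell D_i^{-1}\sum_{i=0}^kD_i\le C,\qquad0\le k\le\ell .
\end{equation}
The second follows by time reversal, starting from the removal of the first nonzero symbol of $\xi$.

Choose $k$ so that both $\sum_{i=0}^kD_i^{-1}$ and $\sum_{i=k}^\ell D_i^{-1}$ are at least half of $\sum_{i=0}^\ell D_i^{-1}$. Adding the two inequalities in \eqref{e:two}, we obtain $\delta\le4C\omega(\xi)$.
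\end{proof}

\begin{lemma}\label{l:sft}
If $t<s$, there is a mixing subshift of finite type $Y$ with $\Sigma_t\subset Y\subset\Sigma_s$.
\end{lemma}

\begin{proof}
Let $Y$ consist of the sequences all of whose subwords of length $2n+1$ occur in $\Sigma_t$. By (T), every word of $Y$ can be continued by zeros on both sides, so $Y$ is mixing.

Take $t'\in(t,s)$. By Lemmas \ref{l:mono}(1) and \ref{l:uniform}, the function $b_{t'}$ is continuous on $\Sigma_t$. Given $\eta\in Y$, choose $\xi^{(i)}\in\Sigma_t$ that agrees with $\sigma^i\eta$ on $[-n,n]$. The points $(\xi^{(i)},b_{t'}(\xi^{(i)}))$ form a pseudo-orbit of $F_{t'}$ whose jumps tend to zero uniformly as $n\to\infty$. So $Y\subset\Sigma_s$ for large $n$, by Lemma \ref{l:mono}(2).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $\cH$ be the set of parameters near which $t\mapsto\Sigma_t$ is constant, and let $\cM=\cB^-\cap\cB^+$. Both sets are open.

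\smallskip\noindent\textbf{Item a).}
Let $t\in\cH$. By Lemma \ref{l:sft}, $\Sigma_t$ is a mixing subshift of finite type. By Lemma \ref{l:mono}(1), the lengths of its spines are bounded below, so Lemma \ref{l:uniform} applies to $Y=\Sigma_t$. The graphs $A$ and $B$ are then disjoint basic sets conjugate to $\Sigma_t$, and their union is the chain recurrent set. Their points over finite sequences are dense in them, and these are exactly the homoclinic points of $Q_t$ and of $P_t$. Hence $A=H(Q_t)$ and $B=H(P_t)$.

In particular, Proposition \ref{p:blender}(3) shows that $\cH$ is disjoint from $\cB^-\cup\cB^+$.

\smallskip\noindent\textbf{Item b).}
Blenders are robust. So Proposition \ref{p:blender} and its time reversal give the first assertion, with $H(P_t)=\Gamma^\circ_t=H(Q_t)$.

Let $s<t$. By Lemmas \ref{l:mono}(1) and \ref{l:uniform}, the functions $a_t<b_t$ are continuous on $\Sigma_s$. As the finite sequences are dense in $\Sigma_s$, it follows that $\Gamma_s\subset\Gamma_t^\circ$. If $\Gamma_t^\circ\ne\Gamma_t$, then some set in a fixed countable basis of the topology meets $\Gamma_t$ but meets no $\Gamma_s$ with $s<t$. Each set of the basis does so for at most one $t$. Hence $\Gamma^\circ_t=\Gamma_t$ with countably many exceptions.

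\smallskip\noindent\textbf{Item c).}
The complement of $\cH\cup\cM$ is the union of the relatively closed sets $E^\pm=T\setminus(\cH\cup\cB^\pm)$. By time reversal, it suffices to show that $E^-$ is porous.

Let $t\in E^-$. If $\Sigma_s=\Sigma_t$ for some $s>t$, then $(t,s)\subset\cH$ and there is nothing to prove. Otherwise, fix a compact neighborhood $T_0\subset T$ of $t$. For $s>t$ arbitrarily close to $t$, Proposition \ref{p:apriori} gives a finite $\xi$ such that $\delta=\tau(\xi)-t$ satisfies
\[
 0<\delta\le s-t\qquad\text{and}\qquad\delta\le C\omega(\xi).
\]
Apply Proposition \ref{p:window} with $\delta'=\min\{1,c_0/C\}\,\delta$. It shows that $\cB^-\cap(t,t+2\delta)$ contains an interval of length $c_0\delta'$, a fixed multiple of $\delta$. So $E^-$ is porous.\qed

\subsection{Proof of Theorem \ref{t:bif}}

The set $\cB^-\setminus\cM$ is contained in $E^+$ and so has measure zero. The density assertion therefore follows from Proposition \ref{p:window}. In particular, the cycle parameters lie in $\overline\cM$, which is disjoint from $\cH$. By Proposition \ref{p:apriori}, every $t\notin\cH$ is in the closure of the set of cycle parameters. So the first three sets coincide.

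The fibers carry no entropy, so the entropy of $F_t|_{\Gamma_t}$ equals that of $\Sigma_t$. It is locally constant on $\cH$. If $t\notin\cH$, there are $t_1<t_2<t_3$ arbitrarily close to $t$ with $\Sigma_{t_1}\ne\Sigma_{t_2}$. Lemma \ref{l:sft} gives a mixing subshift of finite type $Y$ with $\Sigma_{t_1}\subsetneq Y\subset\Sigma_{t_3}$. A proper subshift of such a $Y$ has strictly smaller entropy \cite[Corollary 4.4.9]{LM}. So the entropy is not constant near $t$.\qed

\section{Smooth families -- Proof of Theorem \ref{t:smooth}}\label{sec:smooth}

Since $\sup T<t_{\rm c}$, there is $\alpha\in(0,1)$ such that $f_{1,t}(x)<x-\alpha$ for all $t\in\overline T$ and all $x$ near $[0,1]$.

\smallskip\noindent\textbf{1. Strict concavity and monotonicity.}
Let $\chi$ be a smooth diffeomorphism of $\bR$ with $\chi''/\chi'=\epsilon e^{kx}$, close to the identity on a large compact interval. For a fiber map $f$,
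\[
 \frac d{dx}\log(\chi\circ f\circ\chi^{-1})'(\chi(x))=\frac{f''(x)}{f'(x)}+\epsilon\big(e^{kf(x)}f'(x)-e^{kx}\big).
\]
Choose first $k$ large and then $\epsilon>0$ small. The expression is then negative on $[0,1]$ for both $f_{1,t}$ and $f_0$. So we may assume that all second derivatives are negative near $[0,1]$. We take $I$ within that neighborhood and within distance $\alpha/4$ of $[0,1]$. Then (C2) holds.

Next fix $x_*$ between the fixed points of $f_0$, and conjugate by $x\mapsto x_*+e^{\epsilon't}(x-x_*)$. The $t$-derivative of a fiber map $f$ becomes
\[
 e^{\epsilon't}\Big(\partial_tf(x)+\epsilon'\big(f(x)+f'(x)(x_*-x)-x_*\big)\Big).
\]
For $f=f_0$, concavity shows that the coefficient of $\epsilon'$ is at least $f_0(x_*)-x_*>0$. So for small $\epsilon'>0$ both fiber maps have positive $t$-derivative, and they remain strictly concave. We work in these coordinates from now on.

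\smallskip\noindent\textbf{2. Reduction to a skew-product.}
Regard $(x,t)$ as central variables of the map $(z,x,t)\mapsto(\cF_t(z,x),t)$, and extend the central maps to a compact surface. If $\nu$ is small, the central surfaces over the horseshoe form a $2$-normally hyperbolic lamination.

We use the persistence of such laminations \cite[\S6]{HPS}, together with the contraction rate of the graph transform \cite[Lemma 1]{IN}, in the following form. Given $\varepsilon>0$, every family $(\cG_t)$ that is $C^2$-close enough to $(\cF_t)$ has pairwise disjoint surfaces $z=\gamma_\xi(x,t)$, $\xi\in\{0,1\}^\bZ$, with these properties:
\begin{itemize}
\item the surface of $\xi$ is mapped to that of $\sigma\xi$, and together they contain all orbits that stay in $\cN$;
\item $\gamma_\xi$ is $\varepsilon$-close in the $C^2$ norm to the point of the horseshoe with itinerary $\xi$;
\item $|\gamma_\xi-\gamma_\eta|\le C(2\nu)^n$ if $\xi_i=\eta_i$ for $|i|\le n$.
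\end{itemize}

Let $f_{\xi,t}(x)$ be the last coordinate of $\cG_t(\gamma_\xi(x,t),x)$. On $I\times\overline T$ it is $C\varepsilon$-close to $f_{\xi_0,t}(x)$ in the $C^2$ norm. So (C2)--(C4) hold on $I$. The interpolation inequality $\|u\|_{C^1}^2\le C\|u\|_{C^0}\|u\|_{C^2}$ gives
\begin{equation}\label{e:var}
 \|f_{\xi,t}-f_{\eta,t}\|_{C^1(I)}\le C\sqrt\varepsilon\,\theta^n\quad\text{if }\xi_i=\eta_i\text{ for }|i|\le n,\qquad\theta=\sqrt{2\nu}.
\end{equation}
For small $\nu$ we have $\theta<1/K$. Extend each $f_{\xi,t}$ beyond $I$ by letting its derivative pass linearly to the value $1$ within a short fixed distance. Then (C1)--(C4) and \eqref{e:var} hold on $\bR$, with constants that are uniform over the neighborhood of families. The model family is the case $\cG_t=\cF_t$.

\smallskip\noindent\textbf{3. Truncation.}
The fixed points of $f_0$ are hyperbolic, so $0^\bZ$ is admissible. Let $(x_i)$ be an orbit in $I$ over $\xi$, and let $\xi'$ be obtained by replacing all $\xi_i$, $i\ge j$, by $0$. We may assume that $\xi_j=1$. Since $x_{j+1}\ge L$, we then have $x_j\ge\alpha/2$.

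The unstable holonomy gives an orbit $(x_i')$ over $\xi'$ that is backward asymptotic to $(x_i)$. By \eqref{e:var} and Lemma \ref{l:hol}, $|x_j'-x_j|\le C\sqrt\varepsilon<\alpha/4$. All fiber maps with symbol $0$ send $[\alpha/4,\infty)$ into itself. By Remark \ref{r:escape}, the orbit $(x'_i)$ lies in $I$. Truncation of the past is symmetric. So (T) holds, and Theorems \ref{t:main} and \ref{t:bif} apply.

\smallskip
The map $(\xi,x)\mapsto(\gamma_\xi(x,t),x)$ conjugates the two maximal invariant sets. Uniform contraction or expansion of the fibers, together with normal hyperbolicity, is hyperbolicity of $\cG_t$. Finally, a $C^2$-small perturbation of $\cG_t$ changes the fiber maps little in the $C^1$ norm and keeps the constants in (C1)--(C3). So robust properties of the skew-product are $C^2$-robust properties of $\cG_t$.\qed

\section{Arbitrary base dynamics -- Proof of Theorem \ref{t:dense}}\label{sec:dense}

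An iterate $F_t^k$, viewed over the Markov chain of words of length $k$, again satisfies (C1)--(C4). For (C3), note that by Remark \ref{r:escape} an orbit segment with both ends in $I$ lies in $I$. In this way any periodic sequence can play the role of $0^\bZ$. If an iterate has a contracting blender, then Proposition \ref{p:blender} gives the second alternative of the theorem on an open set of parameters.

It therefore suffices to consider an open interval $T'=(t_0,t_3)\subset T$ in which no iterate has a contracting blender, and to find a subinterval where the first alternative holds. Proposition \ref{p:window} gives the following:
\begin{equation}\label{e:nocycle}
 \begin{gathered}
 \text{if $\eta$ is periodic and $\xi$ differs from $\eta$ in finitely many places,}\\
 \text{then }\tau(\xi)\notin T'\cap(\tau(\eta),\infty).
 \end{gathered}
\end{equation}
Fix $t_1<t_2$ in $T'$.

\begin{claim}
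The thresholds of periodic sequences take only finitely many values in $(t_0,t_1]$.
\end{claim}

\begin{proof}
Suppose not. By compactness, there are arbitrarily close periodic points $(\eta,x)$ and $(\eta',x')$ in $\Gamma_{t_1}$ with $t_0<\tau(\eta)<\tau(\eta')$. Let $\ell$ be a common period.

Consider the pseudo-orbit that follows $(\eta',x')$ at times $-k\ell\le i<k\ell$ and $(\eta,x)$ at all other times. If the two points are close enough, its itinerary $\xi^{(k)}$ lies in $\Sigma_{t_2}$ for every $k$, by Lemma \ref{l:mono}(2). By \eqref{e:nocycle}, $\xi^{(k)}\in\Sigma_{\tau(\eta)}$. But $\xi^{(k)}\to\eta'$, so $\tau(\eta')\le\tau(\eta)$, a contradiction.
\end{proof}

Choose $[s_0,s_1]\subset(t_0,t_1)$ that contains none of these values, and let $t\in(s_0,s_1)$. Let $(\xi,x)$ be chain recurrent for $F_t|_{\Gamma_t}$. By Lemma \ref{l:mono}(2), $\xi$ is a limit of periodic sequences in $\Sigma_{s_1}$. These lie in $\Sigma_{s_0}$, and hence so does $\xi$.

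Thus the chain recurrent set lies over $Y=\Sigma_{s_0}$, where the lengths of the spines $I_t(\xi)$ are bounded below. The restriction of a homeomorphism to its chain recurrent set is chain recurrent \cite{Con}. So Lemma \ref{l:uniform} shows that this set is contained in the hyperbolic set $A\cup B$.\qed

\section{Discussion: the role of the hypotheses}\label{sec:disc}

Our results are semi-local and they use concavity, so they do not settle the $C^r$ Palis conjecture for all systems with one-dimensional center. Concavity is a $C^2$-open condition that has no meaning in the $C^1$ topology, like the sign conditions of \cite{AST}. It enters decisively in two places. In Lemma \ref{l:uniform} it turns the absence of bifurcations into uniform hyperbolicity. In \eqref{e:riccati} it bounds a sum of derivatives along an orbit, which in one-dimensional dynamics one would bound by disjointness of intervals. Such disjointness is not available along a general orbit of a skew-product.

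Hypothesis (T) makes it possible to compare a cycle with shorter ones. We do not know whether it can be removed.

\begin{questions}
Does the dichotomy of Theorem \ref{t:dense} hold for almost every parameter under (C1)--(C4) alone? What is the Hausdorff dimension of $T\setminus(\cH\cup\cM)$ in the model family?
\end{questions}

\end{document}
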